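\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Non-locality from $N$ Independent Single-Photon Emitters\\ at a Visibility of Order $1/N$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the second-order intensity correlations of $N\geq17$ independent single-photon emitters can violate locality at a visibility below $12/N$. This scaling is optimal: with passive linear optics, coincidence statistics of visibility below $1/(8N)$ admit a local model. The violation rests on a Bell inequality for fringes with many harmonics, which requires neither fair sampling nor the no-enhancement assumption.
\end{abstract}

\maketitle

\section{Introduction\label{s1}}

The visibility of a two-photon interference signal is the most common indicator of non-locality~\cite{Bell} in quantum optics. A sinusoidal fringe violates the CHSH and CH74 inequalities~\cite{CHSH,CH} only if its visibility exceeds $1/\sqrt2\approx71\%$, a value which two independent emitters can surpass~\cite{Mandel,Ou,Wiegner}. Thiel, Wiegner, von Zanthier and Agarwal~\cite{Thiel} asked whether less is sufficient for $N>2$ emitters. They introduced a homogeneous Bell-Wigner (HBW) inequality and found numerically, for $N\leq10$, that it is violated by a signal of visibility $N/(3N-4)$, which tends to $33\%$. Later work has raised the visibility above $71\%$ with correlations of higher order~\cite{Bhatti}, or has applied the CHSH inequality to the light of driven emitters~\cite{Liu,Guan}. To our knowledge, the lowest visibility at which $N$ emitters can display non-locality has not been determined.

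Here we determine this critical visibility ${\cal V}_c(N)$ up to a constant factor. For every $N\geq17$ we prove
\begin{equation}\label{main}
\frac{1}{8N}\leq{\cal V}_c(N)\leq\frac{8\sqrt2}{N}.
\end{equation}
There is thus no barrier at $33\%$. For example, $33$ emitters violate locality at a visibility below $18\%$, and $65$ emitters do so below $9\%$. The upper bound comes from an explicit setup with two stations and from a Bell inequality which contains only correlation functions of first and second order. Its derivation uses no assumption about undetected photons, and the efficiency threshold does not depend on $N$. The HBW inequality, in contrast, contains an additional assumption, and we show that classical light violates it for every $N>2$.

The idea is to spread the correlation over a number of harmonics of order $N^2$, with signs chosen such that they never add up in phase. The fringe is then almost flat, whereas a local model still has to account for the sum of all amplitudes. The signs are those of Golay, Shapiro and Rudin~\cite{Golay,Rudin}, and the inequality extends \.Zukowski's functional Bell inequality~\cite{Zukowski} to many harmonics and to arbitrary photon counts. As a source we use weakly excited emitters, which are known to radiate bunched light in directions of destructive interference~\cite{Skornia,Bojer}. Fully excited emitters, as in Ref.~\cite{Thiel}, serve equally well in the heralded scheme of Paesani \emph{et al.}~\cite{Paesani}.

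Three related lines of work should be mentioned. That non-local correlators can be uniformly small is implicit in results on random correlation matrices~\cite{Gonzalez}, but the standard realization of such matrices~\cite{Tsirelson} uses a dimension exponential in their rank. Garner, Krumm and M\"uller~\cite{Garner} constructed local models for weakly modulated fringes, with a threshold set by the highest harmonic rather than by the source. Finally, the weight of an entangled state mixed with white noise is also called visibility, and its critical value vanishes in high dimensions~\cite{Buhrman}. That weight is a different quantity from the contrast of the measured signal considered here.

We proceed as follows. Sec.~\ref{s2} describes the source, the stations and the resulting signal. Sec.~\ref{s3} treats local models and proves the lower bound in Eq.~(\ref{main}). In Sec.~\ref{s4} we derive the Bell inequality and prove its violation, which gives the upper bound. Sec.~\ref{s5} concludes.

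\section{Description of the source and the detection\label{s2}}

\subsection{Setup of $N$ emitters and two stations\label{s21}}

A chain of $N\geq17$ identical two-level emitters is excited by a short laser pulse with probability $p$. After the decay, emitter $j$ has placed at most one photon in its mode $\hat a_j$, and the field is in the product state
\begin{equation}\label{state}
|\psi\rangle=\prod_{j=1}^{N}\left(\sqrt{1-p}+\sqrt p\,\hat a_j^\dagger\right)|0\rangle .
\end{equation}
The far-field direction in which neighboring emitters differ by the optical phase $2\pi k/N$ corresponds to the mode
\begin{equation}\label{modes}
\hat b_k=\frac1{\sqrt N}\sum_{j=1}^N\omega^{jk}\,\hat a_j,\qquad\omega=e^{2\pi i/N},
\end{equation}
where $k$ is taken modulo $N$. For emitters coupled to waveguides, these are the outputs of a Fourier multiport.

Let $n=2^q$ be the largest power of two with $4n<N$. Then $q\geq2$ and $n\geq N/8$. Each station $s=1,2$ receives $d=2n$ modes from one side of the forward direction $k=0$, divided into two groups,
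\begin{equation}
\hat u_{s,k}=\hat b_{\pm(k+1)},\qquad\hat v_{s,l}=\hat b_{\pm(n+l+1)},
\end{equation}
with $k,l=0,\dots,n-1$. Here and below the upper sign refers to station 1 and the lower sign to station 2.

Each station has a single adjustable phase $\delta_s$. We fix an odd number $M\geq5$, and for an integer $k=\sum_tk_t2^t$ with binary digits $k_t$ we write $\tilde k=\sum_tk_t4^t$. The station acts in three steps. First, it shifts the phase of $\hat u_{s,k}$ by $\mp M\tilde k\,\delta_s$ and that of $\hat v_{s,l}$ by $\pm(1+2M\tilde l)\,\delta_s$. Second, it sends the $v$ modes through a fixed multiport $U^{(s)}$. Third, it superposes the two groups mode by mode on a balanced beam splitter. Each of the two output ports, $\sigma=\pm1$, is monitored by one photon-counting detector which does not resolve the $n$ modes.

The sum $\hat T_s$ of the two counts is the photon number in the $d$ modes. Their difference is
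\begin{equation}\label{D}
\hat D_s=\sum_{k,l}U^{(s)}_{kl}\,e^{\pm i(1+Mm)\delta_s}\,\hat u_{s,k}^\dagger\hat v_{s,l}+\text{h.c.},
\end{equation}
where $m=\tilde k+2\tilde l$. The binary digits of $m$ are those of $k$ and $l$ interleaved, so $m$ takes each value $0,\dots,n^2-1$ exactly once. Losses are described by an overall efficiency $\eta$, equal for all modes.

It remains to choose the multiports. The Rudin-Shapiro signs are $r_m=(-1)^{\sum_tm_tm_{t+1}}$, with $m_t$ the binary digits of $m$. If we regard $k$ and $l$ as vectors of $q$ bits and calculate modulo 2, then
\begin{equation}\label{rm}
r_m=(-1)^{k\cdot Ll},\qquad(Ll)_t=l_t+l_{t-1},
\end{equation}
where $l_{-1}=0$. The matrix $L$ is triangular and invertible. Let $C$ be the companion matrix of $x^q+x+1$. Since this polynomial has no root modulo 2, both $C$ and $1+C$ are invertible. Hence
\begin{equation}\label{U}
U^{(1)}_{kl}=\frac{(-1)^{k\cdot LCl}}{\sqrt n},\qquad
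U^{(2)}_{kl}=\frac{(-1)^{k\cdot L(1+C)l}}{\sqrt n}
\end{equation}
are Walsh-Hadamard multiports with permuted inputs. By construction, $U^{(1)}_{kl}U^{(2)}_{kl}=r_m/n$.

\subsection{Correlation functions of first and second order\label{s22}}

For small $p$ the light reaching the stations consists mainly of photon pairs in the path-entangled state
\begin{equation}\label{pair}
|\Phi\rangle=\frac1{\sqrt d}\sum_{k=1}^d\hat b_k^\dagger\hat b_{-k}^\dagger|0\rangle .
\end{equation}
Eqs.~(\ref{D}) and (\ref{U}) give $\langle\Phi|\hat D_1\hat D_2|\Phi\rangle=F(\delta_1-\delta_2)$, with the fringe
\begin{equation}\label{F}
F(\delta)=\frac1{n^2}\sum_{m=0}^{n^2-1}r_m\cos[(1+Mm)\delta].
\end{equation}
The moduli of its amplitudes add up to one, but the fringe itself is small. To see this, we recall the argument of Refs.~\cite{Golay,Rudin}. The polynomials $P_t(z)=\sum_{m<2^t}r_mz^m$ obey $P_{t+1}=P_t+z^{2^t}Q_t$ and $Q_{t+1}=P_t-z^{2^t}Q_t$, with $P_0=Q_0=1$. On the unit circle $|P_t|^2+|Q_t|^2$ doubles in each step, so that $|P_{2q}|\leq\sqrt2\,n$. Therefore
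\begin{equation}\label{flat}
|F(\delta)|\leq\sqrt2/n\qquad\text{for all real }\delta .
\end{equation}

The correlation functions of the full state~(\ref{state}) can be calculated exactly (see Appendix~\ref{appB}). The mean count $G^{(1)}_s=\langle T_s\rangle$ and the autocorrelation $G^{(2)}_s=\langle T_s(T_s-1)\rangle$ registered by a station are
\begin{align}
G^{(1)}_s&=\eta\,d\,p^2,\label{G1}\\
G^{(2)}_s&=\eta^2d\,p^2\left[(d+1)p^2+\gamma\right],\label{Gauto}
\end{align}
where $\gamma=p(4-6p)\,d/N$. The correlation between the counts of detector $\sigma$ at station 1 and detector $\tau$ at station 2 is
\begin{align}
G^{(2)}_{\sigma\tau}(\delta_1,\delta_2)&=\tfrac14\,\eta^2d\,p^2Z\,\left[1+\sigma\tau E(\delta_1,\delta_2)\right],\label{G2}\\
E(\delta_1,\delta_2)&=\frac{(1-p)^2F(\delta_1-\delta_2)+\gamma R(\delta_1,\delta_2)}{Z},\label{E}
\end{align}
with $Z=(1-p)^2+d\,p^2+\gamma$. Of the correction $R$ we only need that it is an average of bounded product terms,
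\begin{equation}\label{R}
R=\frac1N\sum_{j=1}^N\rho_{1,j}(\delta_1)\,\rho_{2,j}(\delta_2),\qquad-1\leq\rho_{s,j}\leq1 .
\end{equation}

We define the visibility as
\begin{equation}\label{Vdef}
{\cal V}=\frac{\max G^{(2)}_{\sigma\tau}-\min G^{(2)}_{\sigma\tau}}{\max G^{(2)}_{\sigma\tau}+\min G^{(2)}_{\sigma\tau}},
\end{equation}
where the extrema run over all settings \emph{and} all detector pairs. This is an upper bound on the visibility of each single pair, the quantity used in Ref.~\cite{Thiel}. Including all pairs is essential, since unbalanced beam splitters could flatten the signal of one pair while another keeps its full contrast.

We call the excitation weak if $0<p\leq1/(N+1)$. Since $2d<N$, we then have
\begin{equation}\label{weak}
0\leq\gamma\leq2p,\qquad2(d+1)p^2\leq p,
\end{equation}
and consequently $\gamma/Z\leq2p/[(1-p)^2+2p]\leq2p$. With Eq.~(\ref{flat}) we obtain
\begin{equation}\label{V}
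{\cal V}=\max|E|\leq\frac{\sqrt2}{n}+2p\leq\frac{8\sqrt2}{N}+2p .
\end{equation}
This holds for a continuous scan of $\delta_1$ and $\delta_2$. Even if all phase shifters are varied independently, the visibility stays below $1/\sqrt n+2p$, because the $n\times n$ sign matrix in Eq.~(\ref{rm}) has operator norm $\sqrt n$.

\section{Local models for signals of low visibility\label{s3}}

\subsection{Sinusoidal fringes and the HBW inequality\label{s31}}

A sinusoidal fringe $E={\cal V}\cos(\delta_1-\delta_2)$ with unbiased outcomes has a local hidden variable (LHV) model if and only if ${\cal V}\leq1/\sqrt2$~\cite{Krivine,Acin}. By mixing such models, one finds that a general fringe with amplitudes $c_\nu\geq0$,
\begin{equation}\label{general}
E=\sum_\nu c_\nu\cos[\nu(\delta_1-\delta_2)+\chi_\nu],
\end{equation}
is local whenever $\sum_\nu c_\nu\leq1/\sqrt2$. A non-local fringe of low visibility must therefore contain many harmonics which largely cancel each other, as in Eq.~(\ref{F}).

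The violation of the HBW inequality reported in Ref.~\cite{Thiel} has a different origin. That inequality presupposes, for each value of the hidden variable, that the detection probability behind a polarizer at one position does not exceed the one without polarizer at \emph{another} position. This is stronger than the no-enhancement condition~\cite{CH}, and it fails for an ordinary speckle pattern. Appendix~\ref{appC} shows that classical emitters violate the HBW inequality for all $N>2$, and that the signal of Ref.~\cite{Thiel} has an LHV model for $N\geq4$.

\subsection{A local model for arbitrary setups with $N$ emitters\label{s32}}

We now consider an arbitrary state of the $N$ modes $\hat a_j$. Each station may have any finite number of settings $\delta_s$ and of detectors, and may use any passive linear optics with vacuum at the unused inputs. The intensity at a detector is then a Hermitian form $\sum_{jj'}X_{jj'}\hat a_j^\dagger\hat a_{j'}$. We require that the sum of these forms over the detectors of a station be independent of its setting. The normalized coincidences
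\begin{equation}\label{P}
P(\sigma,\tau|\delta_1,\delta_2)=G^{(2)}_{\sigma\tau}\Big/\sum_{\sigma',\tau'}G^{(2)}_{\sigma'\tau'}
\end{equation}
then have marginals $P_x$ and $P_y$ which depend only on $x=(\sigma,\delta_1)$ and $y=(\tau,\delta_2)$, respectively. Omitting outcomes which never occur, we write $P=P_xP_y\,g_{xy}$ and define ${\cal V}$ by Eq.~(\ref{Vdef}) with $g$ in place of $G^{(2)}$. For uniform marginals, as in Sec.~\ref{s2}, the two definitions agree.

The critical visibility ${\cal V}_c(N)$ is the infimum of ${\cal V}$ over all such setups for which $P$ has no LHV model. We claim that an LHV model exists whenever
\begin{equation}\label{local}
{\cal V}\leq\frac1{1+4K_GN},
\end{equation}
where $K_G<1.783$ is the real Grothendieck constant~\cite{Krivine}. The proof combines two known facts about real matrices.

(i) If $h$ has rank $r$ and $|h_{xy}|\leq{\cal V}$, then $h_{xy}={\bf u}_x\cdot{\bf v}_y$ with Euclidean vectors obeying $|{\bf u}_x||{\bf v}_y|\leq\sqrt r\,{\cal V}$. This is a consequence of John's ellipsoid theorem~\cite{Linial}.

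(ii) If $h_{xy}={\bf u}_x\cdot{\bf v}_y$ with $|{\bf u}_x||{\bf v}_y|\leq c$ for all $x,y$, then there are random signs $\alpha_x,\beta_y$ with $h_{xy}=K_G\,c\,\langle\alpha_x\beta_y\rangle$. This is Grothendieck's inequality~\cite{Tsirelson,Acin}.

We write $g=g_0(1+h)$, where $g_0$ is the midpoint of the range of $g$, so that $|h_{xy}|\leq{\cal V}$. Since $G^{(2)}$ is linear in the Hermitian $N\times N$ matrix $X$, the rank of $g$ is at most $N^2$. Moreover,
\begin{equation}\label{norm}
\sum_\sigma P_x\,g_{xy}=\sum_\tau P_y\,g_{xy}=1 .
\end{equation}
The constant row thus lies in the row space of $g$, and the rank of $h$ is at most $N^2$ as well. Eq.~(\ref{norm}) also shows that $\min g\leq1$, i.e., $g_0\leq1/(1-{\cal V})$. From (i) and (ii) we get
\begin{equation}\label{gsign}
g_{xy}=g_0+\theta^2\langle\alpha_x\beta_y\rangle,\qquad\theta^2=g_0K_GN{\cal V},
\end{equation}
and condition~(\ref{local}) ensures $0\leq\theta\leq1/2$. Multiplying all signs by a common random sign, we may assume $\langle\alpha_x\rangle=\langle\beta_y\rangle=0$.

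Next we subtract the mean over the outcomes of each setting, $\alpha'_x=\alpha_x-\sum_\sigma P_x\alpha_x$, and likewise for $\beta'_y$. Applied to both indices of Eq.~(\ref{gsign}), this operation removes $g_0$ and, by Eq.~(\ref{norm}), turns $g$ into $g-1$. Hence $g_{xy}=1+\theta^2\langle\alpha'_x\beta'_y\rangle$, or
\begin{equation}
P=\big\langle P_x(1+\theta\alpha'_x)\;P_y(1+\theta\beta'_y)\big\rangle .
\end{equation}
Both factors sum to one over the outcomes. They are non-negative because $|\alpha'_x|,|\beta'_y|\leq2$. This is the required LHV model, with the signs as hidden variables. As $1+4K_GN\leq8N$ for $N\geq2$, the lower bound in Eq.~(\ref{main}) follows.

\section{An inequality for fringes with many harmonics\label{s4}}

\subsection{Derivation of the inequality\label{s41}}

We start from an elementary inequality. For odd $M$ and arbitrary integers $f_0,\dots,f_{M-1}$, the number $z=M^{-1}\sum_tf_t\,e^{2\pi it/M}$ satisfies
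\begin{equation}\label{lemma}
|z|^2\leq\frac1M\sum_{t=0}^{M-1}\left[\frac\kappa2\,|f_t|+|f_t|\,(|f_t|-1)\right].
\end{equation}
For real $f_t\in[-1,1]$ one has instead
\begin{equation}\label{lemma0}
|z|^2\leq\kappa_0/2 .
\end{equation}
Both statements are proven in Appendix~\ref{appA}, with the constants
\begin{equation}\label{kappa}
\kappa_0=\frac{2}{M^2\sin^2\frac{\pi}{2M}},\quad
\kappa=\kappa_0\max_{\nu=1,\dots,M}\frac M\nu\sin^2\frac{\pi\nu}{2M}.
\end{equation}
For $M=5$ we have $\kappa_0\approx0.838$ and $\kappa\approx0.947$. For $M\to\infty$ the constants tend to $8/\pi^2\approx0.811$ and to approximately $0.923$, respectively.

Let each station choose its phase among the $Mn^2$ multiples of $2\pi/(Mn^2)$, and let a bar denote the average over these settings. For a function $\Gamma(\delta_1,\delta_2)$ we define
\begin{equation}\label{B}
{\cal B}[\Gamma]=2n^2\;\overline{F(\delta_1-\delta_2)\,\Gamma(\delta_1,\delta_2)} .
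\end{equation}
The frequencies $\pm(1+Mm)$ are distinct modulo $Mn^2$. The cosines in Eq.~(\ref{F}) are therefore orthogonal, and ${\cal B}[F]=1$.

Now take a product $f_1(\delta_1)f_2(\delta_2)$ of real functions, and put $\varphi_{s,m}=\overline{f_s(\delta)\,e^{i(1+Mm)\delta}}$. Then
\begin{equation}\label{CS}
|{\cal B}[f_1f_2]|=\Big|2\,{\rm Re}\sum_mr_m\varphi_{1,m}\varphi_{2,m}^*\Big|\leq\sum_{s,m}|\varphi_{s,m}|^2 .
\end{equation}
The signs $r_m$, which make the fringe flat, have dropped out of this bound. The frequencies $1+Mm$ are exactly those congruent to $1$ modulo $M$, so they are singled out by an average over $M$ equidistant settings:
\begin{align}
z_s(\delta)&:=\frac1M\sum_{t=0}^{M-1}f_s\Big(\delta+\frac{2\pi t}M\Big)e^{2\pi it/M}\nonumber\\
&\phantom{:}=\sum_m\varphi_{s,m}\,e^{-i(1+Mm)\delta}.
\end{align}
By Parseval's identity, Eq.~(\ref{CS}) becomes
\begin{equation}\label{product}
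|{\cal B}[f_1f_2]|\leq\overline{|z_1|^2}+\overline{|z_2|^2}.
\end{equation}

In an LHV theory, the counts of the two detectors of station $s$ are non-negative integers fixed by $\delta_s$ and a variable $\lambda$ whose distribution is independent of the settings. Any local randomness can be included in $\lambda$. We identify $f_s$ with the difference $D_s(\delta_s,\lambda)$ of the two counts. Its modulus does not exceed their sum $T_s(\delta_s,\lambda)$. Inserting Eq.~(\ref{lemma}) into Eq.~(\ref{product}) and averaging over $\lambda$, we obtain the Bell inequality
\begin{align}\label{bell}
W_N:={}&{\cal B}\Big[\sum_{\sigma,\tau}\sigma\tau\,G^{(2)}_{\sigma\tau}\Big]\nonumber\\
&-\sum_{s=1,2}\Big(\frac\kappa2\,\overline{G^{(1)}_s}+\overline{G^{(2)}_s}\Big)\leq0 .
\end{align}
Every excitation pulse enters this inequality, including those with no count or with several counts.

In the same way, Eqs.~(\ref{lemma0}) and (\ref{product}) show that an LHV model for the normalized coincidences~(\ref{P}) implies
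\begin{equation}\label{bell0}
|{\cal B}[E]|\leq\kappa_0 .
\end{equation}
This second form is the one which applies under the assumption of fair sampling.

\subsection{Violation by weakly excited emitters\label{s42}}

By Eqs.~(\ref{R}), (\ref{lemma0}) and (\ref{product}) we have $|{\cal B}[R]|\leq\kappa_0<1$. Together with ${\cal B}[F]=1$, Eqs.~(\ref{E}) and (\ref{weak}) yield
\begin{equation}\label{ZB}
Z\,{\cal B}[E]\geq(1-p)^2-\gamma\geq1-4p .
\end{equation}
The first term of $W_N$ is thus at least $\eta^2d\,p^2(1-4p)$. By Eqs.~(\ref{Gauto}) and (\ref{weak}), the two autocorrelations add up to at most $5\eta^2d\,p^3$. With Eq.~(\ref{G1}) we arrive at
\begin{equation}\label{violation}
W_N\geq\eta\,d\,p^2\left[\eta\,(1-9p)-\kappa\right].
\end{equation}
The inequality~(\ref{bell}) is therefore violated for every $N\geq17$ and every $\eta>\kappa$, provided that $p$ is small enough. For instance, $M=5$, $p=1/(100N)$ and $\eta\geq0.96$ give a violation for all these $N$, while Eq.~(\ref{V}) gives ${\cal V}<12/N$. Neither heralding nor post-selection is involved.

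Since $Z\leq1+p/2$, Eq.~(\ref{ZB}) also implies
\begin{equation}\label{violation0}
{\cal B}[E]\geq1-5p .
\end{equation}
For weak excitation with $p\leq0.03$ this exceeds $\kappa_0$. The normalized coincidences are then non-local at any efficiency, which covers collection in free space under fair sampling. Letting $p\to0$ in Eq.~(\ref{V}) proves the upper bound in Eq.~(\ref{main}).

\subsection{Violation by fully excited emitters\label{s43}}

For $p=1$, Eq.~(\ref{E}) reduces to $E=-2R/(N-2)$, which is local by Eq.~(\ref{R}). However, the measurement proposed in Ref.~\cite{Thiel} also registers the remaining $N-2$ photons. Non-locality is restored if these are registered in the forward mode $\hat b_0$.

Following Ref.~\cite{Paesani}, we write $\sqrt N\,\hat a_j^\dagger=\hat b_0^\dagger+\hat c_j^\dagger$ with $\hat c_j^\dagger=\sum_{k\neq0}\omega^{jk}\hat b_k^\dagger$. Since $\sum_j\hat c_j^\dagger=0$, we have $\sum_{j<j'}\hat c_j^\dagger\hat c_{j'}^\dagger=-\frac12\sum_j\hat c_j^{\dagger2}$, and hence
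\begin{equation}
N^{N/2}\prod_j\hat a_j^\dagger=\hat b_0^{\dagger N}-\frac N2\,\hat b_0^{\dagger N-2}\sum_{k\neq0}\hat b_k^\dagger\hat b_{-k}^\dagger+\dots
\end{equation}
The omitted terms contain fewer than $N-2$ forward photons. If a forward detector of any nonzero efficiency counts $N-2$ photons, the stations thus share the state~(\ref{pair}) with some probability $w>0$, and the vacuum otherwise.

This heralding event can be recorded before the settings are chosen, so Eq.~(\ref{bell}) holds for the heralded ensemble~\cite{Eventready}. There $G^{(1)}_s=w\eta$, $G^{(2)}_s=0$ and $G^{(2)}_{\sigma\tau}=w\eta^2(1+\sigma\tau F)/4$, which gives
\begin{equation}
W_N=w\,\eta\,(\eta-\kappa),\qquad{\cal V}\leq\sqrt2/n .
\end{equation}
Locality is again violated for all $\eta>\kappa$.

\subsection{Relation between non-locality and visibility\label{s44}}

Table~\ref{tab} compares the visibility of our signal with that of Ref.~\cite{Thiel}. If $N-1$ is a power of two, the bound $\sqrt2/n$ equals $4\sqrt2/(N-1)$.

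\begin{table}[b]
\caption{\label{tab}Visibility of the signal of Ref.~\cite{Thiel} and upper bound on the visibility of the non-local fringe~(\ref{F}).}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$N$&17&33&65&129&1025\\
\hline
$N/(3N-4)$&36.2\%&34.7\%&34.0\%&33.7\%&33.4\%\\
$\sqrt2/n$&35.4\%&17.7\%&8.8\%&4.4\%&0.55\%\\
\end{tabular}
\end{ruledtabular}
\end{table}

The relative violation does not shrink with the visibility. For ideal pairs the ratio of ${\cal B}[E]$ to its local bound is $1/\kappa_0$ for all $N$. A further loss of contrast by any factor above $\kappa_0$ is therefore tolerated.

For fringes of this kind the relevant quantity is the sum of the amplitudes. Suppose that the fringe~(\ref{general}) contains only our frequencies $\nu=1+Mm$. Replacing the signs $r_m$ in Eq.~(\ref{CS}) by the phase factors $e^{i\chi_\nu}$ shows that it is non-local if $\sum_\nu c_\nu>\kappa_0$. According to Sec.~\ref{s31}, it is local if $\sum_\nu c_\nu\leq1/\sqrt2$. The familiar $71\%$ thus survives as a condition on this sum, which equals the visibility for a single harmonic but exceeds it here by a factor of order $N$.

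The price is the number of settings, e.g., $5n^2=80$ per station for $N=17$. Its growth cannot be avoided. With two detectors and $K$ settings at one station, the matrix $g$ of Sec.~\ref{s32} has $2K$ rows, so Eq.~(\ref{local}) also holds with $\sqrt{2K}$ in place of $N$. Non-local coincidences at a visibility of order $1/N$ then require $K$ to be at least of order $N^2$.

\section{Conclusion\label{s5}}

We have shown that the lowest visibility at which the two-photon correlations of $N$ independent single-photon emitters are non-local is of order $1/N$. It is reached by a fringe with Rudin-Shapiro signs, which violates a Bell inequality free of supplementary assumptions. A local model shows that no other state of the $N$ modes and no other passive optics can improve this scaling for the coincidence statistics. The exact prefactor remains open.

Our analysis assumes identical emitters without dephasing and detectors without dark counts. The event rates are low, and a test without fair sampling needs an overall efficiency above $92\%$ to $95\%$, depending on $M$. Under fair sampling, Eq.~(\ref{bell0}) can be tested at any efficiency and with any source of the state~(\ref{pair}).

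\appendix

\section{Proof of inequalities~(\ref{lemma}) and (\ref{lemma0})\label{appA}}

We distinguish two cases.

First, let $f_t\in\{0,\pm1\}$, with $\nu$ nonzero values. As $M$ is odd, the numbers $\pm e^{2\pi it/M}$ are the $2M$ distinct roots of unity of order dividing $2M$. Hence $Mz$ is a sum of $\nu$ different such roots. The modulus of the sum equals the sum of the projections of its terms onto its own direction, and the $\nu$ largest projections onto any direction belong to adjacent roots. Summing the geometric series gives
\begin{equation}\label{A1}
|z|^2\leq\frac{\sin^2\frac{\pi\nu}{2M}}{M^2\sin^2\frac{\pi}{2M}}=\frac{\kappa_0}2\sin^2\frac{\pi\nu}{2M}\leq\frac\kappa2\,\frac\nu M ,
\end{equation}
which is Eq.~(\ref{lemma}) for this case. Eq.~(\ref{lemma0}) follows as well, because the convex function $|z|^2$ attains its maximum over $[-1,1]^M$ at a vertex.

Second, let the $f_t$ be arbitrary integers, again with $\nu$ nonzero values. We put $e_t=\max(|f_t|-1,0)$ and $\bar e=M^{-1}\sum_te_t$. Applying Eq.~(\ref{A1}) to the signs of the $f_t$ and the triangle inequality to the remainder, we find $|z|\leq\sqrt{\kappa\nu/(2M)}+\bar e$. Since $\nu\leq M$,
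\begin{equation}
|z|^2\leq\frac\kappa2\Big(\frac\nu M+\bar e\Big)+\Big(\sqrt{2\kappa}-\frac\kappa2\Big)\bar e+\bar e^2 .
\end{equation}
The first bracket is the mean of $|f_t|$. The second equals $1-(1-\sqrt{\kappa/2})^2\leq1$. Finally, by convexity, $\bar e+\bar e^2$ is at most the mean of $e_t(e_t+1)=|f_t|(|f_t|-1)$. This proves Eq.~(\ref{lemma}).

\section{Calculation of the correlation functions\label{appB}}

Let $\mu=\sqrt{p(1-p)}$ and $\hat\xi_j=\hat a_j-\mu$. For $k\neq0$, the mode $\hat b_k$ is unchanged if every $\hat a_j$ is replaced by $\hat\xi_j$. In the state~(\ref{state}) we have $\langle\hat\xi_j\rangle=0$ and
\begin{gather}
\langle\hat\xi_j^\dagger\hat\xi_j\rangle=p^2,\qquad\langle\hat\xi_j^2\rangle=-\mu^2,\nonumber\\
\langle\hat\xi_j^{\dagger2}\hat\xi_j^2\rangle=4p\mu^2-3\mu^4 .
\end{gather}
As the emitters are independent, a normally ordered fourth moment vanishes unless its indices coincide in pairs. For $\hat X=\sum X_{jj'}\hat\xi_j^\dagger\hat\xi_{j'}$ and a second form $\hat Y$ this gives $\langle\hat X\rangle=p^2\,{\rm tr}X$ and
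\begin{align}\label{moment}
\langle:\!\hat X\hat Y\!:\rangle={}&\mu^4\,{\rm tr}(XY^T)+p^4\left[{\rm tr}X\,{\rm tr}Y+{\rm tr}(XY)\right]\nonumber\\
&+(4p^3-6p^4)\sum_jX_{jj}Y_{jj}.
\end{align}
The last coefficient is $\langle\hat\xi_j^{\dagger2}\hat\xi_j^2\rangle-\mu^4-2p^4$. It corrects the terms in which all four indices are equal.

The matrix of $\hat T_s$ is a projector $\Pi_s$ of rank $d$ whose diagonal elements are $d/N$. By Eq.~(\ref{modes}), $\Pi_1^T=\Pi_2$ and $\Pi_1\Pi_2=0$. The choice $X=Y=\Pi_s$ yields Eqs.~(\ref{G1}) and (\ref{Gauto}), once a factor $\eta$ is included for each detected photon.

The matrix $\Delta_s$ of $\hat D_s$ is traceless and obeys $-\Pi_s\leq\Delta_s\leq\Pi_s$. The numbers $\rho_{s,j}=(N/d)(\Delta_s)_{jj}$ thus lie in $[-1,1]$ and sum to zero. Transposition exchanges the modes $k$ and $-k$, so Eqs.~(\ref{D}) and (\ref{U}) give ${\rm tr}(\Delta_1\Delta_2^T)=d\,F(\delta_1-\delta_2)$. For $X=(\Pi_1+\sigma\Delta_1)/2$ and $Y=(\Pi_2+\tau\Delta_2)/2$ we therefore have ${\rm tr}X={\rm tr}Y=d/2$, ${\rm tr}(XY)=0$, and
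\begin{align}
{\rm tr}(XY^T)&=\frac d4\,(1+\sigma\tau F),\nonumber\\
\sum_jX_{jj}Y_{jj}&=\frac{d^2}{4N}\,(1+\sigma\tau R).
\end{align}
Inserting these expressions into Eq.~(\ref{moment}) gives Eqs.~(\ref{G2})--(\ref{R}).

\section{Local models and the HBW inequality\label{appC}}

In Ref.~\cite{Thiel} the two halves of the chain emit opposite circular polarizations. If ${\cal E}_1(\delta)$ and ${\cal E}_2(\delta)$ are their far fields, the intensities behind the polarizers used there are $I_\pm=|{\cal E}_1\pm{\cal E}_2|^2$, and the intensity without polarizer is $I_++I_-$. For $\delta_1=\delta_2=\delta_3$ the HBW inequality reads
\begin{equation}\label{hbw}
\langle I_+(\delta_1)\,[I_+(\delta_4)+I_-(\delta_4)]\rangle-\langle I_+(\delta_1)^2\rangle\geq0 .
\end{equation}

Consider classical emitters of unit amplitude with independent, uniformly distributed phases. Two detectors which receive emitter $j$ with phase factors $x_j$ and $y_j$ record the correlation $N^2-N+|S|^2$, where $S=\sum_jx_jy_j^*$. The left-hand side of Eq.~(\ref{hbw}) then equals $2|S_1|^2+2|S_2|^2-N$, where $S_1$ and $S_2$ are the sums of $e^{ij(\delta_4-\delta_1)}$ over the two halves. For $N>2$ and $\delta_4-\delta_1=2\pi/\lceil N/2\rceil$, one sum vanishes and the other has modulus at most one. The left-hand side is thus at most $2-N<0$. Yet this model, with detection probabilities proportional to the intensities, is local and satisfies no-enhancement at every position.

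For fully excited single-photon emitters the correlation is $N^2-2N+|S|^2$ instead. We complete the measurement of each station by placing $N$ detectors at the phases $\delta+2\pi k/N$, for either orientation of the polarizer. The corresponding vectors $x/\sqrt N$ form an orthonormal basis, and the normalized coincidences are
\begin{equation}
P=v\,\frac{|S|^2}{N^3}+\frac{1-v}{N^2},\qquad v=\frac1{N-1}.
\end{equation}
These are the statistics of projective measurements on a maximally entangled state of local dimension $N$, mixed with white noise of weight $1-v$. Such statistics have an LHV model for $v\leq(N-1)^{-1}\sum_{k=2}^N1/k$~\cite{Almeida}, a condition which is met for all $N\geq4$.

\end{document}
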